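\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\qp}{\mathrm{qpro\acute{e}t}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\luni}{\mathrm{l.uni}}
\newcommand{\Higgs}{\mathsf{Higgs}}
\newcommand{\VB}{\mathsf{VB}}
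\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\DH}{\mathcal{D}_{\mathrm{Higgs}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\DR}{DR}

\title{\textsc{The unipotent $p$-adic Simpson correspondence\\ from two Poincar\'e lemmas}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Solovera e Nery's unipotent $p$-adic Simpson
correspondence, including its derived, monoidal and locally unipotent forms.
Higgs modules and pro-\'etale modules both pull back to connections on the
torsor of lifts. Both pullbacks are equivalences on locally unipotent objects,
because differentiation and finite difference are surjective on $\Q[y]$ with
kernel $\Q$.
\end{abstract}

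\section*{Introduction}

The purpose of this note is to give a simpler proof of the main theorem of
\cite{SN}. Let $X$ be a smooth rigid-analytic space over a complete
algebraically closed extension $C$ of $\Q_p$. On one side are the categories
$\Higgs(X)$ and $\DH(X)$ of Higgs bundles and derived Higgs bundles
(\S\ref{ss:higgs}). On the other are the categories $\VB(X_\qp)$ and
$\Perf(X_\qp)$ of vector bundles and perfect complexes over the completed
structure sheaf $\hO$.

As in \cite{SN}, the superscript $\uni$ selects the successive extensions of
the unit among bundles, and the stable subcategory generated by the unit among
complexes. The superscript $\luni$ selects the objects which become of this
kind on an \'etale cover of $X$.

\begin{introtheorem}[Solovera e Nery; proved in \S\ref{ss:end}]\label{main}
A flat lift $\wt X$ of $X$ to $\mathbf{B}_{\mathrm{dR}}^+/\xi^2$ determines
equivalences
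\[
 \Higgs(X)^\luni\iso\VB(X_\qp)^\luni,\qquad
 \DH(X)^\luni\iso\Perf(X_\qp)^\luni,
\]
the first of symmetric monoidal exact categories and the second of symmetric
monoidal stable $\infty$-categories. They restrict to equivalences on unipotent
objects, identify Dolbeault cohomology with quasi-pro-\'etale cohomology, and
are natural for morphisms of lifts.
\end{introtheorem}

The proof also applies when $C$ is any perfectoid field over $\Q_p$ containing
all $p$-power roots of unity.

\subsection*{Strategy of proof}

The ways of lifting a perfectoid point of $X$ to $\wt X$ form an affine space.
Let $\cB$ be the sheaf on $X_\qp$ of polynomial functions on this space, and
$\cW$ its sheaf of differential operators. Let $H$ be the symmetric algebra of
the twisted tangent sheaf, so that $H$-modules are Higgs modules. Tensoring
with $\cB$ gives two symmetric monoidal functors
\[
 \cD(H)\xrightarrow{\ \alpha^*\ }\cD(\cW)\xleftarrow{\ \beta^*\ }\cD(\hO).
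\]
Their right adjoints are $R\nu_*$, for $\nu\colon X_\qp\to X_\et$, and the de
Rham complex $\DR$.

Locally $\cB=\hO[y_1,\dots,y_d]$, and the Galois group of the toric tower acts
by translating the $y_i$. The Poincar\'e lemmas for finite differences and for
derivatives therefore give
\[
 R\nu_*\cB=\cO,\qquad \DR(\cB)=\hO.
\]
So in both adjunctions the unit and counit are invertible on the unit object.
Invertibility passes to cones and can be checked locally. Hence the three
categories have the same locally unipotent objects, and the correspondence is
\[
 E\longmapsto \DR(\cB\otimes_\cO E),\qquad
 V\longmapsto R\nu_*(\cB\otimes_{\hO}V).
\]

\subsection*{Relation with other works}

The proof in \cite{SN} embeds the unipotent objects on each side into modules
over an $\mathbf{E}_\infty$-algebra, and shows that both algebras are free on
$\wt\Omega^1[-1]$. This uses the comparison between $\tau^{\le1}R\nu_*\hO$ and
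the analytic cotangent complex from \cite{BMS,Guo}, and a splitting of the
Hodge--Tate filtration. The locally unipotent case is then reached by proving
\'etale descent for derived Higgs bundles and stackifying. We need none of
these steps. Our only input from perfectoid geometry is the description of the
toric tower, which \cite{SN} uses as well. We share with \cite{SN} the idea of
d\'evissage from the unit. We do not compare our functor with the one
constructed there.

The sheaf $\cB$ is not new. The torsor of lifts and its algebra of functions
are the Higgs--Tate torsor and algebra of Abbes--Gros \cite[II.10]{AGT}; for
rigid spaces the torsor is in \cite[Def.~2.12, Lemma~2.13]{Heu}. When $X$ is
defined over a $p$-adic field, $\cB$ is the sheaf version $\cO\mathbf{C}$ of
Hyodo's ring \cite{Hyo}. In that case the two Poincar\'e lemmas are in
\cite[\S6]{Sch}, and Liu--Zhu \cite{LZ} use the functor
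$\nu_*(\cO\mathbf{C}\otimes-)$ to attach Higgs bundles to local systems.
Comparing two kinds of objects after tensoring with a period ring is Fontaine's
method; see \cite[\S7]{Sch}, and \cite{OV} for an analogue in characteristic
$p$. We reprove what we need about $\cB$. Our contribution is the observation
that, through $\cD(\cW)$, these two computations give all of
Theorem~\ref{main}.

There are deeper correspondences for larger classes of coefficients, starting
with \cite{Fal}. They treat small objects in the presence of an integral model
\cite{AGT,Wang,AHLB}, or all bundles on a proper space after choosing an
exponential \cite{Heu}. Bhatt and Zhang obtain a correspondence twisted by a
gerbe for every smooth rigid space, using the Hodge--Tate stack and semistable
models; see \cite[\S4]{Bha}. None of these results is used here.

\subsection*{Notations and conventions}

We write $\cO$ for the structure sheaf of $X_\et$ and omit $\nu^{-1}$ from the
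notation. We put $\wt T=T_X(1)$ and $\wt\Omega^i=\Omega^i_X(-i)$. Tensor
products of complexes are derived, and $\Kos$ denotes the cohomological Koszul
complex of a family of commuting operators.

Fix a generator $\varepsilon=(1,\zeta_p,\dots)$ of $\Z_p(1)$. For a perfectoid
pair $(S,S^+)$ over $C$ put
\[
 A_2(S)=W(S^{\flat+})/\xi^2,\qquad B_2(S)=A_2(S)[1/p],\qquad B_2=B_2(C).
\]
The ring $A_2(S)$ is $p$-adically complete and surjects onto $S^+$. The kernel
of $B_2(S)\to S$ has square zero and is generated by $t=[\varepsilon]-1$. It is
canonically $S(1)$, with $t$ corresponding to $\varepsilon$.

We fix an adic space $\wt X$, flat over $B_2$, whose reduction modulo $t$ is
$X$. The standard facts (A1)--(A4) that we quote are stated in the appendix.

\section{The pro-\'etale period sheaf}

In this section we construct $\cB$ and make the only two computations of the
paper.

\subsection{The torsor of lifts}

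Call an open $U=\Spa R\subset X$ \emph{good} if the corresponding open of
$\wt X$ is an affinoid $\Spa\wt R$. Rational subsets of good opens are good, so
the good opens form a basis. Let $V=\Spa(S,S^+)$ be an affinoid perfectoid over
a good $U$. Denote by $P(V)$ the set of continuous $B_2$-algebra maps
$\wt R\to B_2(S)$ lifting $R\to S$.

\begin{lemma}\label{torsor}
The set $P(V)$ is a torsor under $S\otimes_R\wt T(U)$.
\end{lemma}

\begin{proof}
Two lifts differ by a continuous $C$-derivation $R\to S(1)$, that is, by an
element of $S\otimes_R\wt T(U)$. Conversely, any such derivation can be added
to a lift. It remains to find one lift.

Write $R=C\langle u_1,\dots,u_n\rangle/I$. Lifting the $u_j$ gives a map
$B_2\langle u\rangle\to\wt R$, which is surjective because $t^2=0$. Let $\wt I$
be its kernel. By flatness, $\wt I/t\wt I=I$. Lifting the images of the $u_j$
from $S^+$ to $A_2(S)$ gives a continuous map
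$g\colon B_2\langle u\rangle\to B_2(S)$. It sends $\wt I$ into $S(1)$ and so
kills $\wt I^2+t\wt I$. Hence it induces an $R$-linear map $I/I^2\to S(1)$.

As $R$ is smooth, $d\colon I/I^2\to\bigoplus_jR\,du_j$ is split injective
\cite[\S1.6]{Hub}. So our map extends to
$\ell\colon\bigoplus_jR\,du_j\to S(1)$. Then $h\mapsto g(h)-\ell(d\bar h)$,
where $\bar h=h\bmod t$, is a continuous $B_2$-algebra map killing $\wt I$.
This is the required lift.
\end{proof}

\begin{definition}
Let $\cB(V)$ be the $S$-algebra of polynomial functions on the affine space
$P(V)$.
\end{definition}

A choice of origin in $P(V)$ identifies $\cB$, on the affinoid perfectoids over
$V$, with $\Sym_{\hO}(\hO\otimes_\cO\wt\Omega^1)$. So by (A1), $\cB$ defines a
sheaf on $U_\qp$. Replacing $U$ by a smaller good open containing the image of
$V$ does not change $P(V)$, because an equivariant map of torsors is bijective.
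These sheaves therefore glue to an $\hO$-algebra $\cB$ on $X_\qp$, depending
only on $\wt X$. It is the union of the vector bundles $\cB_{\le n}$ of
functions of degree at most $n$.

A section $v$ of $\wt T$ acts on $\cB$ by the directional derivative
$\partial_v$. These are commuting $\hO$-linear derivations. They form an
integrable connection $\cB\to\cB\otimes_\cO\wt\Omega^1$, whose de Rham complex
we denote by $\DR(\cB)$.

\subsection{Two Poincar\'e lemmas}\label{ss:poincare}

By (A2), $X$ is covered by good opens $U$ with a standard \'etale map to a
torus. Let $z_1,\dots,z_d$ be the coordinates of the torus, and choose lifts
$\wt z_i\in\wt R$. The sections
$v_i=\varepsilon\otimes z_i\,\partial/\partial z_i$ are a basis of $\wt T$ on
$U$.

On the toric tower $U_\infty$ we have the elements
$z_i^\flat=(z_i,z_i^{1/p},\dots)$ of the tilt. For $V$ over $U_\infty$ and
$\varphi\in P(V)$, define $y_i(\varphi)\in S$ by
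\[
 \varphi(\wt z_i)=[z_i^\flat]\,\bigl(1+t\,y_i(\varphi)\bigr).
\]
Adding $sv_j$ to $\varphi$ adds $s\delta_{ij}$ to $y_i(\varphi)$, so the $y_i$
are affine coordinates on $P(V)$. The generator $\gamma_i$ of the Galois group
multiplies $[z_i^\flat]$ by $[\varepsilon]=1+t$ and fixes the other
$[z_j^\flat]$. Thus
\begin{equation}\label{coords}
 \cB|_{U_\infty}=\hO[y_1,\dots,y_d],\qquad
 \partial_{v_i}=\frac{\partial}{\partial y_i},\qquad
 \gamma_i(y_j)=y_j-\delta_{ij}.
\end{equation}

\begin{proposition}\label{poincare}
The natural maps $\hO\to\DR(\cB)$ and $\cO\to R\nu_*\cB$ are
quasi-isomorphisms.
\end{proposition}

\begin{proof}
Let $\Delta$ be either of the operators $h\mapsto h'$ and
$h\mapsto h(y-1)-h(y)$ on $\Q[y]$. It kills the constants and lowers every
positive degree by exactly one. So it is surjective with kernel $\Q$. Taking
the tensor product of $d$ copies, we find that
\begin{equation}\label{koszul}
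 M\longrightarrow\Kos\bigl(M[y_1,\dots,y_d];\Delta_1,\dots,\Delta_d\bigr)
\end{equation}
is a quasi-isomorphism for every $\Q$-vector space $M$. In view of
\eqref{coords}, the case of the derivative proves the first claim.

For the second, by (A2) it suffices to show that $R\Gamma(Y_\qp,\cB)=Q$ for
every $Y=\Spa Q$ which is standard \'etale over some $U$ as above. The formulas
\eqref{coords} pull back to the tower $Y_\infty$, whose ring of functions we
call $Q_\infty$. Applying (A3) to $\cB_{\le n}$ and passing to the colimit by
(A1) gives
\[
 R\Gamma(Y_\qp,\cB)
 =\Kos\bigl(Q_\infty[y_1,\dots,y_d];\gamma_1-1,\dots,\gamma_d-1\bigr).
\]
By (A2), $Q_\infty$ is the completed direct sum of the modules $Qz^a$ for
$a\in(\Z[1/p]\cap[0,1))^d$. So $Q_\infty=Q\oplus N_1\oplus\dots\oplus N_d$,
where $N_i$ collects the $a$ whose first non-zero entry is $a_i$.

On each summand of $N_i$, the operator $\gamma_i-1$ is multiplication by
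$\zeta-1$ for a $p$-power root of unity $\zeta\ne1$. Since
$|\zeta-1|\ge|p|$, it is bijective on $N_i$. Filtering by degree, it is
bijective on $N_i[y_1,\dots,y_d]$, whose Koszul complex is therefore acyclic.
What remains is the Koszul complex of $Q[y_1,\dots,y_d]$. This is
\eqref{koszul} for the finite difference, with $M=Q$.
\end{proof}

\section{Higgs bundles and connections}

We now set up the two adjunctions, and check that derived Higgs bundles may be
viewed on the \'etale site.

\subsection{Three monoidal categories}\label{ss:three}

Let $H=\Sym_\cO\wt T$. An $H$-module is an $\cO$-module with commuting
endomorphisms $\theta_v$, linear in $v\in\wt T$; in other words, with a Higgs
field. Let $\cW$ be the sheaf of rings $\cB\otimes_\cO H$, with multiplication
determined by $vb-bv=\partial_vb$. A $\cW$-module is a $\cB$-module $M$ with an
integrable $\hO$-linear connection
$\nabla\colon M\to M\otimes_\cO\wt\Omega^1$. Its de Rham complex is
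$\DR(M)=M\otimes_\cO\wt\Omega^\bullet$.

Let $(A,W)$ be one of the pairs $(\cO,H)$, $(\cB,\cW)$, $(\hO,\hO)$. The
$W$-modules form a symmetric monoidal category under $\otimes_A$, with unit
$A$; in the first two cases $\wt T$ acts on a tensor product by the Leibniz
rule. This structure is derived in the usual way, which we recall.

Call a complex of $W$-modules \emph{flat} if it is K-flat with flat terms over
$A$. Since $W$ is locally free over $A$, the standard resolutions by sums of
sheaves $j_!W$ are flat. Tensor products, and pullbacks along morphisms of
ringed sites, preserve flat complexes and quasi-isomorphisms between them
\cite[Cohomology on Sites]{Stacks}. Inverting these quasi-isomorphisms makes
the derived $\infty$-category $\cD(W)$ symmetric monoidal. A symmetric monoidal
functor of modules which is a pullback on the underlying $A$-modules then has a
symmetric monoidal left derived functor \cite[Prop.~4.1.7.4]{HA}. For $H$ this
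is the tensor product used in \cite{SN}.

\begin{proposition}\label{adjunctions}
There are exact symmetric monoidal functors
\begin{align*}
 \alpha^*&\colon\cD(H)\to\cD(\cW),& E&\mapsto(\cB\otimes_\cO E,\
   \nabla_v=\partial_v\otimes1+1\otimes\theta_v),\\
 \beta^*&\colon\cD(\hO)\to\cD(\cW),& V&\mapsto(\cB\otimes_{\hO}V,\
   \nabla_v=\partial_v\otimes1),
\end{align*}
with right adjoints $R\nu_*$ and $\DR$ respectively. Both adjunctions commute
with restriction to any $Y\in X_\et$.
\end{proposition}

\begin{proof}
On modules, both formulas define symmetric monoidal functors, and these are
pullbacks on the underlying $A$-modules. The first is $\cW\otimes_H-$, with
right adjoint $\nu_*$. The second has right adjoint
$\ker\nabla=\sHom_\cW(\cB,-)$. Deriving gives $\alpha^*$ and $\beta^*$, with
right adjoints $R\nu_*$ and $R\sHom_\cW(\cB,-)$. All of these constructions
commute with localization of sites. Here $R\nu_*$ is the usual derived
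pushforward on underlying sheaves, since our rings are flat over $\Z$.

Locally $\cW=\bigoplus_{n\in\mathbf{N}^d}\cB\,v_1^{n_1}\cdots v_d^{n_d}$. So
right multiplication by $v_1,\dots,v_d$ is a regular sequence with quotient
$\cB$, and $\cW\otimes_\cO\bigwedge^\bullet\wt T$ is a locally free resolution
of $\cB$. It shows that $R\sHom_\cW(\cB,-)=\DR$.
\end{proof}

\subsection{Derived Higgs bundles}\label{ss:higgs}

A \emph{derived Higgs bundle} is a complex $E$ of $\Sym\wt T$-modules on
$X_\an$ which is perfect over the structure sheaf. It is a \emph{Higgs bundle}
if it is a vector bundle in degree zero. Its Dolbeault cohomology is the
hypercohomology of $E\otimes\wt\Omega^\bullet$. By the Koszul resolution of the
unit, this is $R\Hom(\one,E)$.

The definition in \cite{SN} also requires $E$ to be perfect over $\Sym\wt T$.
This is automatic, as in \cite[Lemma~6.17]{AHLB}. Indeed, tensoring $E$ with
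the Koszul resolution of the diagonal bimodule $\Sym\wt T$ builds $E$ by
finitely many cones from the perfect complexes
$\Sym\wt T\otimes(\bigwedge^i\wt T\otimes E)$.

\begin{lemma}\label{etale}
Pullback along $\mu\colon X_\et\to X_\an$ is a symmetric monoidal equivalence
from $\DH(X)$ to the category of $\cO$-perfect objects of $\cD(H)$. It
identifies $\Higgs(X)$ with the $H$-modules that are vector bundles over $\cO$.
\end{lemma}

\begin{proof}
The adjunction $(\mu^*,R\mu_*)$ commutes with forgetting the Higgs field, so it
suffices to treat modules over the structure sheaves. By (A4) and induction on
the number of non-zero cohomology sheaves, applied over affinoid opens, it is
an equivalence on locally bounded complexes with coherent cohomology. Perfect
complexes on either site are of this kind. Conversely, such a complex on
$X_\an$ is perfect, since smooth affinoid algebras are regular, and then so is
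its pullback. The assertion on vector bundles is part of (A4).
\end{proof}

The lemma applies to every $Y\in X_\et$, compatibly with restriction. From now
on we regard $\DH(X)$ as a full subcategory of $\cD(H)$.

\section{The correspondence}

The rest of the argument is formal.

\subsection{Unipotent objects}

Let $\cD=\cD(W)$ be one of the three categories of \S\ref{ss:three}. Let
$\cD^\uni$ be the stable subcategory generated by $\one$, and let $\cD_0^\uni$
consist of the successive extensions of $\one$. Let $\cD^\luni$ and
$\cD_0^\luni$ consist of the objects having the corresponding property on each
member of some \'etale cover of $X$. By d\'evissage, all four subcategories are
closed under tensor products.

Objects of $\cD^\luni$ are perfect over $A$, and objects of $\cD_0^\luni$ are
vector bundles over $A$ in degree zero. A sequence of modules is short exact if
and only if it is a cofiber sequence in $\cD$. So for $W=H$ and $W=\hO$ we
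recover exactly the categories in Theorem~\ref{main}, and the exact structures
are given by the cofiber sequences.

\begin{lemma}\label{devissage}
Let $F\colon\cD\to\cD'$ be an exact symmetric monoidal functor between two of
these categories, with right adjoint $G$. Suppose that the adjunction commutes
with restriction to every $Y\in X_\et$, and that the unit map $\one\to GF\one$
is invertible. Then $F$ restricts to a symmetric monoidal equivalence on each
of the four subcategories, with inverse $G$.
\end{lemma}

\begin{proof}
We have $F\one=\one$ and $G\one\simeq\one$. By the triangle identity, the
counit $FG\one\to\one$ is invertible too. These statements remain true over
every $Y\in X_\et$. As $F$ and $G$ are exact and commute with restriction, they
preserve each of the four subcategories.

Over any $Y$, the objects on which the unit of the adjunction is invertible
form a stable subcategory containing $\one$. The same holds for the counit. So
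the unit and counit are invertible on derived unipotent objects over $Y$. A map
which is invertible on an \'etale cover is invertible. Hence they are
invertible on $\cD^\luni$ and $\cD'^{\,\luni}$, which contain the other
subcategories.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{main}]
For the two adjunctions of Proposition~\ref{adjunctions}, the maps
$\one\to GF\one$ are $\cO\to R\nu_*\cB$ and $\hO\to\DR(\cB)$. They are
invertible by Proposition~\ref{poincare}. Lemma~\ref{devissage} gives symmetric
monoidal equivalences
\[
 \DH(X)^\luni\xrightarrow[\sim]{\ \alpha^*\ }\cD(\cW)^\luni
 \xleftarrow[\sim]{\ \beta^*\ }\Perf(X_\qp)^\luni,
\]
which restrict to equivalences on derived unipotent objects, on locally
unipotent bundles and on unipotent bundles. Put
$\mathsf S=(\beta^*)^{-1}\alpha^*=\DR\circ\alpha^*$. Both $\mathsf S$ and its
inverse preserve cofiber sequences, hence short exact sequences of bundles.
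Since $\mathsf S$ is exact, fully faithful and preserves the unit,
\[
 R\Gamma_{\mathrm{Dol}}(X,E)=R\Hom_H(\cO,E)
 \iso R\Hom_{\hO}(\hO,\mathsf SE)=R\Gamma(X_\qp,\mathsf SE).
\]

Finally, let $\wt f\colon\wt X'\to\wt X$ be a morphism of lifts, with reduction
$f$. Composing with $\wt f$ gives maps $P_{X'}(V)\to P_X(V)$, equivariant along
$df$. They induce an algebra map $f^{-1}\cB_X\to\cB_{X'}$, which respects the
connections by the chain rule. We can therefore pull back $\cW$-modules by
$f^*M=\cB_{X'}\otimes_{f^{-1}\cB_X}f^{-1}M$, with the pulled-back connection.
Transitivity of the tensor product gives monoidal isomorphisms
$f^*\alpha^*\simeq\alpha^*f^*$ and $f^*\beta^*\simeq\beta^*f^*$ on flat
complexes, compatible with composition in $\wt f$. They pass to the derived
categories, and so $f^*\mathsf S\simeq\mathsf Sf^*$.
\end{proof}

\begin{remark}
Let $E$ be a locally unipotent Higgs bundle. In the coordinates of
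\S\ref{ss:poincare}, the operators $\theta_i=\theta_{v_i}$ are nilpotent. The
horizontal sections of $\cB\otimes_\cO E$ over $U_\infty$ are the elements
$\exp(-\sum_iy_i\theta_i)\,e$ with $e\in R_\infty\otimes_RE(U)$. By
\eqref{coords}, $\mathsf SE$ is thus the module $R_\infty\otimes_RE(U)$ with
$\gamma_i$ acting by $\gamma_i\otimes\exp(\theta_i)$. This is the familiar
local formula of \cite{Fal}. The exponential series are finite sums, which
explains why no exponential of $C$ has to be chosen.
\end{remark}

\appendix
\section{Standard facts on rigid spaces and diamonds}

We use the quasi-pro-\'etale site of \cite[Def.~14.1]{Dia}, with a fixed
cut-off cardinal. A map of affinoids is called \emph{standard \'etale} if it is
a composite of rational embeddings and finite \'etale maps.

\begin{itemize}
\item[(A1)] Every object of $X_\qp$ is covered by affinoid perfectoids
$V=\Spa(S,S^+)$, and $R\Gamma(V,\hO)=S$. The cohomology of a quasi-compact
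quasi-separated object commutes with filtered colimits of sheaves. See
\cite[\S\S8, 14]{Dia} and \cite[\S2]{MW}.

\item[(A2)] A smooth affinoid is covered by rational subsets admitting a
standard \'etale map to a torus
$\mathbf T^d=\Spa C\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$
\cite[Lemma~5.2]{Sch}. A space \'etale over an affinoid $U$ is covered by
affinoids standard \'etale over $U$ \cite[Lemma~2.2.8]{Hub}. If
$Y=\Spa Q\to\mathbf T^d$ is standard \'etale, adjoining all $p$-power roots of
the $z_i$ gives a $\Z_p(1)^d$-torsor $Y_\infty\to Y$. It is affinoid
perfectoid, with ring
\[
 Q_\infty=Q\mathbin{\widehat\otimes}_{C\langle z^{\pm1}\rangle}
 C\langle z^{\pm1/p^\infty}\rangle
\]
\cite[Example~4.4, Lemma~4.5]{Sch}. We write $\gamma_i$ for the element
$\varepsilon$ in the $i$-th factor of $\Z_p(1)^d$.

\item[(A3)] Let $M$ be an $\hO$-module on such a $Y$ which is finite free on
$Y_\infty$. Then, naturally in $M$,
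\[
 R\Gamma(Y_\qp,M)=R\Gamma_{\mathrm{cont}}\bigl(\Z_p(1)^d,M(Y_\infty)\bigr)
 =\Kos\bigl(M(Y_\infty);\gamma_1-1,\dots,\gamma_d-1\bigr).
\]
The first equality is the \v{C}ech complex of $Y_\infty\to Y$ together with
(A1). The second holds for any continuous action on a $\Q_p$-Banach space, by
\cite[Lemma~7.3]{BMS} applied to an invariant lattice.

\item[(A4)] The morphism $\mu\colon X_\et\to X_\an$ is flat, and $\mu^*$ is an
equivalence on coherent sheaves and on vector bundles. For coherent $F$ one has
$R\mu_*\mu^*F=F$. See \cite[\S3.2]{dJvdP} and \cite{BG}.
\end{itemize}

\end{document}
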